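\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\def\bl{\rule[-1mm]{2.4mm}{2.4mm}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\newtheorem{thrm}{\bf Theorem}
\newtheorem{lmm}{\bf Lemma}
\newtheorem{dfn}{\bf Definition}
\newtheorem{rmk}{\bf Remark}
\numberwithin{lmm}{section}
\numberwithin{rmk}{section}

\begin{document}

\title{Topology of the period mapping in all dimensions:\\ when the fibers are cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} {\small
We consider the period mapping on the universal cover of the moduli space of real hyperelliptic
curves of genus $g$ with $k\ge1$ real ovals and a marked point. Bogatyrev proved that its fibers
are cells when $g=2$ and conjectured that the components of the fibers are always cells.
We show that the conjecture holds exactly when $g-k\le3$. For every other pair $(g,k)$ some
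component has infinite-dimensional rational homology.}

\section{Introduction}

A real polynomial of degree $n$ with few critical values other than $\pm1$ can be written as
$\pm\cosh(n\eta)$, where $\eta$ is an abelian integral on a real hyperelliptic curve of small genus
with periods in $2\pi i\Z/n$. This Chebyshev representation is a basic tool of uniform norm
optimization \cite{Book}. The periods cannot change in a deformation of the polynomial that keeps
the degree and the genus. The natural deformation spaces are therefore the fibers of the period mapping.

Bogatyrev encoded the curves by weighted trees and found the range of the period mapping \cite{B03}.
He conjectured that the components of its fibers are cells \cite{Conj}. In \cite{B19} he proved that
the fibers are cells in genus two, and announced that their components are cells in genus three.
We know of no published proof of the latter statement. Later work on isoperiodic sets deals mostly
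with connectedness: see \cite{BG} for complex Pell--Abel equations and \cite{CD} for differentials
with two simple poles on arbitrary curves. A conjecture of similar flavor, on the asphericity of
strata of abelian differentials, was recently disproved in \cite{CHQY}. One of the proofs there, like
ours, factors a map through a space with too little homology, although the spaces and groups are different.

In this paper we decide Bogatyrev's conjecture for all $g$ and $k\ge1$. Sect.~2 introduces the
period mapping and states the result. Sect.~3 describes curves as flat surfaces. This is the geometry
behind the trees of \cite{B03,B19}, and our surgeries are versions of the Schiffer variations used in
\cite{CDF,CD}. In Sect.~4 we eliminate the real zeros of the differential and obtain a reduced model of
any fiber. In Sect.~5 we show that the components of the model are cells when $g-k\le3$. In Sect.~6 we
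construct counterexamples for all remaining $g,k$: the stabilizer of a component in the braid group
contains a free abelian group of too large a rank.

\section{Setting the problem}

\subsection{Moduli spaces}
Let $1\le k\le g+1$. The space ${\cal H}_g^k$ consists of the curves $w^2=D(x)$, where $D$ is a real
monic squarefree polynomial of degree $2g+2$ with $2k$ real roots, modulo translations and positive
dilations of $x$. The upper half plane $\mathbb H$ contains
$$
m:=g-k+1
$$
branch points $e_1,\dots,e_m$. The real branch points divide $\R$ into $k$ \emph{bands}, where $D<0$,
and $k+1$ \emph{gaps}, where $D>0$. Each curve carries a unique differential
\begin{equation}\label{deta}
d\eta=A(x)\,w^{-1}dx,\qquad A(x)=x^g+\dots,
\end{equation}
with purely imaginary periods. The polynomial $A$ is real, and we call its roots the \emph{zeros}.
The integral of $d\eta$ over any bounded gap vanishes. For these facts and those of the next
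subsection see \cite{Book} and \cite[Sect.~2]{B19}.

\subsection{Period mapping}
A \emph{labyrinth} is an isotopy class of systems of $m$ disjoint arcs in $\mathbb H$ joining the
points $e_j$ to infinity. We number the arcs and their endpoints from right to left at infinity.
Curves with a labyrinth form the universal cover ${\cal L}_g^k\cong\R^{2g}$ of ${\cal H}_g^k$, and the
braid group $Br_m$ acts by cover transformations.

On the complement of the labyrinth we fix the branch of $\eta$ that vanishes at the rightmost real
branch point and tends to $+\infty$ along the rightmost gap. It is purely imaginary at all branch
points. The value of ${\rm Im}\,\eta$ at a branch point is its \emph{level}. We write $h_j$ for the level
of $e_j$ and $L$ for the level of the leftmost real branch point.

The period mapping $\Pi$ of \cite{B19} is given by the integrals of $d\eta$ around the bands and around
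the arcs of the labyrinth. These integrals and the levels are linear combinations of each other, so
\emph{a fiber of $\Pi$ is the set of points of ${\cal L}_g^k$ with prescribed levels}. The map $\Pi$ is a
real analytic submersion to $\R^g$, hence its nonempty fibers are manifolds of dimension $g$.
The generator $\sigma_j$ of $Br_m$ acts on the levels by
\begin{equation}\label{braid}
(h_j,h_{j+1})\mapsto(2h_j-h_{j+1},\,h_j)
\end{equation}
and leaves the other levels unchanged.

\subsection{Statement of the main result}
A \emph{cell} is a space homeomorphic to a euclidean space.

\begin{thrm}\label{Main}
Let $1\le k\le g+1$.

1) If $g-k\le3$, then every component of every fiber of the period mapping on ${\cal L}_g^k$ is a cell.
If $g-k\le1$, then every nonempty fiber is also connected.

2) If $g-k\ge4$, then some fiber, with all periods in $2\pi i\mathbb Q$, has a component $F_0$ with
$\dim H_*(F_0;\mathbb Q)=\infty$.
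\end{thrm}

\begin{rmk}
The main theorem of \cite{B19} is the case $g=2$ of part 1. The conjecture holds for all fibers of
dimension at most four and first fails on ${\cal L}_5^1$. The periods in part 2 are rational multiples of
$2\pi i$, so the counterexamples come from families of polynomials in the Chebyshev representation.
\end{rmk}

\section{Flat representation of curves}

\subsection{Surfaces}
By a \emph{surface} we mean a plane or a closed half plane with a flat metric with finitely many
conical points, given by local coordinates $\eta$ with transition maps $\eta\mapsto\pm\eta+ic$, $c\in\R$.
Put $W=|{\rm Re}\,\eta|$ and, locally, $H={\rm Im}\,\eta$. Lines $H={\rm const}$ are \emph{horizontal}, and
lines $W={\rm const}$ are \emph{vertical}. We require that
\begin{itemize}
\item $W$ vanishes at the branch points, that is, where the angle is an odd multiple of $\pi$;
\item the end is a half-cylinder or a half-strip in which $W\to\infty$;
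\item the boundary consists of horizontal pieces and of pieces of $\{W=0\}$.
\end{itemize}
The closed upper half plane with the metric $|d\eta|$ is such a surface. Its end has width $\pi$, its gaps
are horizontal and its bands are vertical. A zero of multiplicity $\mu$ has angle $(2\mu+2)\pi$, or
$(2\mu+1)\pi$ if it is also a branch point. On the boundary these angles are halved. Zeros and branch
points are called \emph{singular}. Conversely, doubling and uniformization turn a bordered surface with an
end of width $\pi$ into a real curve with its differential (\ref{deta}).

We shall use the following fact from \cite[Sect.~3]{B19}.

\begin{lmm}\label{NoCycle}
No compact subdomain of a surface is bounded by horizontal segments and arcs of $\{W=0\}$.
\end{lmm}
{\bf Proof.} On such a boundary $W\,\partial_nW=0$. By Green's formula the Dirichlet integral of $W$ over
the subdomain would vanish. ~\bl

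\subsection{Surgeries}
A \emph{fold} is a simple zero inside a band or a gap. The boundary has angle $2\pi$ there, and $\eta$
reverses its direction. To \emph{sew} a fold by length $t$ is to glue together the two boundary segments
of length $t$ adjacent to it. The inverse operation is to \emph{cut} along a trajectory that leaves a
boundary point in a direction parallel to the boundary. A cut can be extended until it meets a singular
point. By Lemma \ref{NoCycle} it never returns to the boundary. Both operations preserve the levels.

A \emph{ray} is a horizontal half-line along which $W$ increases. It is \emph{free} if it contains no
singular point except possibly its origin. Let $S$ be a bordered surface and $N$ a plane one. Take regular
interior points $u\in S$ and $u'\in N$ with the same $W>0$ and with free rays. Slit both rays and glue the
banks crosswise. We say that $N$ is \emph{grafted} on $S$ at $u$. The points $u,u'$ become a simple zero.
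Conversely, any simple interior zero with $W>0$ and two free rays arises in this way. Translating $u$ and
$u'$ by the same vector, with $S$ and $N$ unchanged, moves this zero and preserves the levels.

A plane surface without zeros is a half-cylinder whose boundary circle is folded into a segment joining two
branch points. We call it a \emph{Chebyshev plane}.

\subsection{Local coordinates in a fiber}
Near a zero of multiplicity $\mu$ we have $\eta=c+\zeta^{\mu+1}$ in a suitable coordinate $\zeta$, or
$\eta=\eta(e)+\zeta^{\mu+1/2}$ if the zero is a branch point $e$. In a small disc replace these expressions by
\begin{equation}\label{chart}
c+\zeta^{\mu+1}+\alpha_1\zeta^{\mu-1}+\dots+\alpha_\mu
\qquad\mbox{or}\qquad
\eta(e)+\sqrt\zeta\,(\zeta^\mu+\alpha_1\zeta^{\mu-1}+\dots+\alpha_\mu),
\end{equation}
and keep the rest of the surface.

\begin{lmm}\label{Chart}
The coefficients $\alpha_j$ taken at all zeros, subject to the mirror symmetry, are analytic local
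coordinates in a fiber.
\end{lmm}
{\bf Proof.} The families (\ref{chart}) are the versal deformations of $\zeta^{\mu+1}$ and of the odd function
$\xi^{2\mu+1}$, where $\xi^2=\zeta$. So on a nearby curve $\eta$ has the form (\ref{chart}) in the discs, with
coefficients depending analytically on the curve. If the periods are the same, $\eta$ identifies the
complements of the discs on the two curves. Conversely, the replacement does not change the periods. ~\bl

\medskip
At a simple zero that is not a branch point, the coordinate is the critical value of $\eta$. For multiple real
zeros we use a classical theorem \cite{Davis,EY}. A real polynomial with only real critical points is
determined, up to an increasing affine change of the variable, by the sign of its leading coefficient and
its ordered critical values, and every weakly alternating sequence of values occurs. Consider the part of a
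family (\ref{chart}) on which all $\mu$ zeros are real and, in the second family, lie on a given closed side of
the branch point. By this theorem, applied in the variable $\zeta$ or $\xi$, the ordered critical values are
semialgebraic coordinates on that part.

\subsection{Complex fibers}
Let ${\cal T}_n$ be the Teichm\"uller space of the plane with $2n+2$ marked points. Each of its points carries
a differential (\ref{deta}) with purely imaginary periods and a complex polynomial $A$ of degree $n$. After
multiplication by a fixed positive constant it defines a plane surface. The level sets of its periods are
closed complex submanifolds of ${\cal T}_n$ of dimension $n$; see \cite{GK} and \cite[Sect.~3]{BG}. We call
them \emph{complex fibers}. Lemma \ref{Chart} holds for them without the symmetry condition. The next lemma is
the marked form of a known fact, cf.~\cite{CD}.

\begin{lmm}\label{Disc}
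Every component $\Delta$ of a complex fiber in ${\cal T}_1$ is a disc.
\end{lmm}
{\bf Proof.} The curve is $\C/(\Z+\tau\Z)$, the branch points are the half-periods, and the poles of $d\eta$ are
two points $\pm q$. By the reciprocity law, prescribing the two imaginary periods amounts to the equation
$q=\alpha+\beta\tau$ with fixed real $\alpha,\beta$. This point is a half-period either for all $\tau$ or for none.
Hence $\tau$ is a covering map from $\Delta$ onto the upper half plane. ~\bl

\medskip
Since $\Delta$ is simply connected, a coordinate $\eta$ on the universal cover of the end of one surface
$N\in\Delta$ extends continuously to all of them; we keep its values at the branch points fixed. Let
$\gamma_N(H)$ be the horizontal trajectory that descends from infinity at the level $H$. We stop it at the first
point that is a zero or has $W=0$, and include this endpoint.

\section{Reduced model of a fiber}

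\subsection{Fins}
We first describe closed sets whose removal does not affect our problem.

\begin{dfn}
A closed subanalytic subset $Z$ of an analytic manifold $U$ is a \emph{fin} if it is identified, by a locally
subanalytic homeomorphism, with a set
$$
\{(y,t):\ y\in Z_0,\ \ 0\le t<\ell(y)\},
$$
where $\ell:Z_0\to(0,\infty]$ is lower semicontinuous and $Z_0=\{t=0\}$.
\end{dfn}

\begin{lmm}\label{Fin}
If $Z$ is a fin, then $U\setminus Z\to U$ is a homotopy equivalence. If all components of $U\setminus Z$ are cells,
then so are all components of $U$.
\end{lmm}
{\bf Proof.} We show that a compact set $K\subset U$ can be moved off $Z$ by an isotopy of $U$ supported in any
given neighborhood of $Z$.

There is a continuous subanalytic function $\lambda$ on $Z_0$ with compact support such that $0\le\lambda<\ell$ and
$K\cap Z\subset\{t<\lambda(y)\}$: take the maximum of finitely many bump functions. Let $R'$ be the graph of $\lambda$
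over its support and $R$ the region under this graph. Triangulate the support and rescale $t$ so that $\lambda$
becomes piecewise linear. In this model $R$ collapses onto $R'$ along the segments $y={\rm const}$.

Take a subanalytic triangulation of $U$ compatible with $Z,R,R'$. It is a PL manifold, and subanalytically
homeomorphic compact polyhedral pairs are PL homeomorphic \cite{SY,Sh}. Hence finitely many elementary collapses
take $Z$ to $\{t\ge\lambda(y)\}$, which lies in the open set $U\setminus K$. An open set containing the result of an
elementary collapse can be stretched over the collapsed simplex by an isotopy supported near that simplex; this is
the basic step of engulfing \cite{St}. After these isotopies the image of $U\setminus K$ contains $Z$, as required.

The support can be kept away from any compact subset of $U\setminus Z$. So all relative homotopy groups of
$(U,U\setminus Z)$ vanish, which is the first claim. Under the hypothesis of the second claim, every compact subset of
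a component of $U$ lies in an open cell. The component is then an increasing union of open cells, and is a cell by
Brown's theorem \cite{Br}. ~\bl

\subsection{Elimination of real zeros}
Let $F$ be a fiber. Travel along the real axis from $+\infty$ to $-\infty$, and denote the successive gaps and bands
by $J_0,\dots,J_{2k}$. We include in each interval its terminal endpoint but not its initial one.

Define numbers $\epsilon_i\in\{0,1\}$ and open sets $F=F^0\supset F^1\supset\dots$ by induction. The set $F^i$ consists
of the curves that have exactly $\epsilon_j$ zeros in $J_j$ for each $j<i$, none of them at an endpoint. Zeros are always
counted with multiplicity. On $F^i$ the sign of $A$ at the start of $J_i$ is constant, and so is the direction in which
$\eta$ starts to move along $J_i$. Let $c_i$ be the total displacement of $\eta$ along $J_i$, measured in this direction.
It is determined by the levels. It equals $0$ for a bounded gap, $+\infty$ for $J_0$ and $\pm\infty$ for $J_{2k}$; here we use
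that ${\rm Re}\,\eta\sim(-1)^m\log|x|$ as $x\to-\infty$. Put
$$
\epsilon_i=0\ \mbox{ if }c_i>0,\qquad \epsilon_i=1\ \mbox{ if }c_i\le0,\qquad F^\circ:=F^{2k+1}.
$$

\begin{lmm}\label{Elim}
The set $F^\circ$ is obtained from $F$ by removing finitely many fins, one after another.
\end{lmm}
{\bf Proof.} We pass from $F^i$ to $F^{i+1}$. For $n=g,g-1,\dots,2$ in turn, let $U\subset F^i$ be the open set of curves with
at most $n$ zeros in $J_i$, and let $Z\subset U$ be the set with exactly $n$. It is closed in $U$, because the initial point of
$J_i$ is not a zero. On $Z$ the ordered zeros $z_1,\dots,z_n\in J_i$ vary continuously. If $n=2$, let $z_3$ denote the terminal
point of $J_i$, which may be infinite. Let $t$ be the smaller of the flat lengths of $[z_1,z_2]$ and $[z_2,z_3]$.

If $t>0$, then $z_2$ is a fold, and we sew it by length $t$. The part of $J_i$ before $z_1$ is untouched, so $J_i$ does not
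collapse, and we obtain a curve $y$ in $Z_0=\{t=0\}$. Conversely, let $y\in Z_0$. Put $j=2$ if $z_1=z_2$ and $j=1$ otherwise.
Cut from $z_2$ along the trajectory that makes the angle $j\pi$ with the incoming boundary. This is the only cut whose tip
becomes the second zero. It may have any length $t<\ell(y)$, where $\ell(y)$ is the distance along the trajectory to the first
singular point.

By Sect.~3.3, the critical values at $z_1,\dots,z_n$, together with the coefficients (\ref{chart}) at the other zeros, are local
coordinates on $Z$. In these coordinates sewing and cutting translate the critical value at $z_2$ and change nothing else. Hence
both operations are continuous and locally subanalytic, and the set of admissible pairs $(y,t)$ is open. Thus $Z$ is a fin.

Now at most one zero is left in $J_i$. If $c_i\le0$, then $\eta$ must reverse its direction inside $J_i$, so we have reached
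$F^{i+1}$. If $c_i>0$, we also remove the closed set of curves with one zero $z\in J_i$. Here $z$ is closer to the terminal point
of $J_i$ than to the initial one. Let $t$ be its distance to the terminal point. Sewing by length $t$ shows, as before, that this
set is a fin. ~\bl

\subsection{The reduced fiber}
On $F^\circ$ every real zero is a fold in an interval with $c_i\le0$. It is therefore no farther from the initial point of that
interval than from the terminal one. Sew every fold as far as the initial point. The $k-1$ bounded gaps disappear. Let $s$ be the
number of the other folds and $r$ the number of zeros in $\mathbb H$. Then $g=(k-1)+s+2r$, that is,
\begin{equation}\label{count}
m=2r+s.
\end{equation}

Along the boundary of the sewn surface, $\eta$ runs from $+\infty$ to $0$, then along the imaginary axis to $iL$, and then
horizontally to infinity. The vertical part consists of $s+1$ \emph{sides}, alternately ascending and descending, the first one
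ascending. The angle is $\pi/2$ at the two ends of the vertical part and $2\pi$ at the $s$ \emph{turning points} between the sides.
A side may have length zero. In that case its endpoints merge, and the new angle is the sum of their angles minus $\pi$. There are
no other singular points on the boundary. All these data are determined by the levels.

\begin{dfn}
The \emph{reduced fiber} $Y$ is the set of all surfaces with a labyrinth that have this boundary and the given levels
$h_1,\dots,h_m$. The charts (\ref{chart}) at the interior zeros make it an analytic manifold of dimension $2r$.
\end{dfn}

\begin{lmm}\label{Red}
$F$ is homotopy equivalent to $Y$. The resulting bijection between their components commutes with braids. If all components of $Y$
are cells, then so are all components of $F$.
\end{lmm}
{\bf Proof.} The $g-2r$ cuts that undo the sewing start at prescribed boundary points of $y\in Y$ in prescribed directions. They never
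meet one another. Indeed, the horizontal cuts are distinct trajectories along which $W$ grows from $0$, and the vertical ones lie in
$\{W=0\}$ and cannot join up by Lemma \ref{NoCycle}. So their lengths are subject only to inequalities $0<t_j<\ell_j(y)$ with lower
semicontinuous $\ell_j>0$. Such a region is homeomorphic to a product, so $F^\circ\cong Y\times\R^{g-2r}$. The projection $F^\circ\to Y$
commutes with changes of the labyrinth. It remains to apply Lemmas \ref{Fin} and \ref{Elim}. ~\bl

\section{Fibers with at most four strands}
Let $m\le4$. By Lemma \ref{Red} it suffices to study $Y$. If $r=0$, then $Y$ is discrete. By (\ref{count}) the other cases are $r=1$ with
$s\le2$, and $r=2$ with $s=0$.

If $s=0$, some ray issuing from the only side meets a zero. Otherwise these rays would sweep out the whole surface, leaving no room for
branch points.

\subsection{One zero}
Let $r=1$. If $s=0$, then every surface of $Y$ is the half-strip $\{W\ge0,\ 0\le H\le L\}$ with a Chebyshev plane grafted at an interior
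point. This point can be moved freely. So $Y$ covers the open half-strip, and its components are cells.

Now let $s=1$ or $2$. Denote the level of the first turning point by $p$, and that of the second, if there is one, by $v\le p$. Let $Z$ be
the closed set of surfaces in which a ray perpendicular to the first side meets the zero; the ray from the turning point is included. Such a
surface is obtained by grafting a Chebyshev plane on a surface without zeros at a point of the region $\{W>0,\ 0<H\le p\}$. Again the point
can be moved freely, so $Z$ is a disjoint union of copies of this region. It is a fin with $t=p-H$. We remove it, and then remove the
similar fin of the last side. Call the remainder $Y'$.

For a surface in $Y'$ the rays from the first and the last side sweep out two half-strips, possibly of zero width. Cut them off and close up
what is left, as follows.
\begin{itemize}
\item If $s=1$, the new boundary consists of two rays issuing from the turning point at the angle $\pi$. Glue them together. The turning point
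becomes a fourth branch point.
\item If $s=2$, the new boundary consists of two rays and the middle side. Glue in the half-strip $\{W\ge0,\ v\le H\le p\}$. Both turning
points become regular.
\end{itemize}
In both cases we get a plane with four branch points and one zero. This defines a local homeomorphism from a component of $Y'$ to a component
$\Delta$ of a complex fiber in ${\cal T}_1$. Its image lies in the following open set $V\subset\Delta$.
\begin{itemize}
\item If $s=1$, then $N\in V$ when $\gamma_N(p)$ ends at a branch point that is not a zero.
\item If $s=2$, then $N\in V$ when $\gamma_N(H)$ ends at a regular point for all $H\in[v,p]$.
\end{itemize}
In the second case these trajectories form an embedded half-strip, since $\{W=0\}$ contains no closed curve. So the construction can be
reversed along any path in $V$, and our component of $Y'$ covers a component of $V$. By Lemma \ref{Fin} it remains to prove the following.

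\begin{lmm}\label{Simply}
The components of $V$ are simply connected.
\end{lmm}
{\bf Proof.} Let $N\in\partial V$. Then one of the trajectories $\gamma$ in the definition of $V$ ends at the zero $z$ or, if $s=2$, at a branch
point. Choose two rays from $z$ that make the angle $2\pi$. If $\gamma$ ends at $z$, let it be one of them. Both rays are free, because there is
no other zero. Slit them to length $t$ and reglue crosswise. This preserves the periods and increases $W(z)$ by $t$.

If $\gamma$ ended at the zero, it still does. Otherwise it is not affected. So we get a path in $\Delta\setminus V$ starting at $N$. It leaves every
compact subset of $\Delta$, since $W(z)\to\infty$. By Lemma \ref{Disc}, $\Delta$ is a disc. Hence a Jordan curve in $V$ encloses no point of
$\partial V$, and its interior lies in $V$. ~\bl

\subsection{Two zeros}
Let $r=2$ and $s=0$. Call a zero \emph{visible} if it can be reached from the side by a horizontal path along which $W$ increases. The path may
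pass through the other zero. At least one zero is visible. Let $Z\subset Y$ be the set of surfaces in which all zeros are visible.

A surface in $Y\setminus Z$ has exactly one visible zero. It is simple and its rays are free, so the surface is obtained by grafting a plane $N$ on a
bordered surface $S$. If $S$ contained the other zero, a ray from the side would meet it, and it would be visible. So $S$ is the half-strip, and $N$
has one zero and four branch points. Conversely, every such grafting gives a surface with exactly one visible zero.

Thus $Y\setminus Z$ is open, and each of its components covers a set
$$
\{(N,H,W):\ N\in\Delta,\ \ 0<H<L,\ \ W>\omega(N,H)\}.
$$
Here $\Delta$ is a component of a complex fiber in ${\cal T}_1$, the pair $(H,W)$ is the grafting point, and $\omega(N,H)$ is the value of $W$ at the
end of $\gamma_N(H)$. The function $\omega$ is upper semicontinuous. By Lemma \ref{Disc} the displayed set is a cell, and so are the components of
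$Y\setminus Z$.

A surface in $Z$ is the half-strip with two Chebyshev planes grafted at points $(H,W)$ and $(H',W')$, where
$$
0<H\le H'<L,\qquad W,W'>0.
$$
This is clear if the zeros lie over different points of the side. Otherwise one zero lies on a ray of the other, or the zero is double. In these
cases three rays go from the zeros to infinity, and the two sectors between them are slit Chebyshev planes. We then put $H=H'$ and let $W,W'$ be the
heights of the vertices of the first and the second sector.

All four parameters can be varied freely, so $Z$ is a disjoint union of copies of the parameter set. Hence $Z$ is a fin, with $t=H'-H$ and $\ell=H'$.
By Lemma \ref{Fin} the components of $Y$ are cells.

\subsection{Connectedness}
Let $m\le2$. Suppose first that $r=0$. From each turning point a vertical segment leads to a branch point, and the rest of the surface is swept out by
rays. The rays from the branch points form a labyrinth, whose levels determine the surface. For $m\le1$ there is only one labyrinth. For $m=2$ the levels of
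this labyrinth satisfy $h_1>p\ge v>h_2$. By (\ref{braid}), $\sigma_1$ shifts both levels by $h_1-h_2$, so this holds for at most one power of $\sigma_1$ applied to
the prescribed levels. In both cases $Y$ has at most one point.

If $r=1$, then $m=2$ and $s=0$. Given the grafting point, the levels determine the Chebyshev plane and the position of its slit. They also determine the
labyrinth, because $h_1\ne h_2$ and so no nontrivial braid fixes them. Thus $Y$ is a single half-strip. Part 1 of Theorem \ref{Main} is proved.

\section{Fibers with five or more strands}
Let $m\ge5$. We first work with $k=1$.

\subsection{Combs}
Put $h_0=0$ and $h_{m+1}=L$, and replace the levels by the vector $a=(a_0,\dots,a_m)$ with $a_j=(-1)^j(h_{j+1}-h_j)$. The sum of its entries is the width $\pi$
of the end. We allow any positive sum, with a rescaling understood. Formula (\ref{braid}) becomes
\begin{equation}\label{braida}
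\sigma_j:\quad(a_{j-1},a_j,a_{j+1})\mapsto(a_{j-1}+a_j,\ a_j,\ a_{j+1}-a_j).
\end{equation}

Suppose that $a$ is \emph{positive}, that is, all $a_j>0$. Put $\theta_j=a_0+\dots+a_{j-1}$. Choose $\delta_1,\dots,\delta_m>0$ with $\delta_j+\delta_{j+1}<a_j$, where
$\delta_0=\delta_{m+1}=0$. In the half-strip $\{W\ge0,\ 0\le H\le\theta_{m+1}\}$ fold each boundary segment $[\theta_j-\delta_j,\theta_j+\delta_j]$ in half. The result is a
\emph{comb}: a band with $m$ vertical teeth ending at the branch points. With the labyrinth formed by the rays from these points, it lies in the fiber over $a$.

The combs depend on $2m$ parameters and form an open subset of ${\cal L}_m^1$. Those with a given vector $a$ form a connected set. Let $F(a)$ be the component of the
fiber that contains them, and let $G(a)\subset Br_m$ be its stabilizer.

\begin{lmm}\label{Move}
If $a$ and $\sigma_ja$ are positive, then $\sigma_jF(a)=F(\sigma_ja)$.
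\end{lmm}
{\bf Proof.} Take a comb with $m-2$ short teeth whose vector is $a$ with the entries $a_{j-1},a_j,a_{j+1}$ replaced by the single entry $a_{j-1}-a_j+a_{j+1}$. Since
$a_{j+1}>a_j$, the position $\theta_j$ lies on the corresponding piece of the band. Graft a Chebyshev plane of circumference $2a_j$ over a position $\theta$ close to
$\theta_j$. Place its slit so that the rays from its branch points reach infinity at positions in $\theta_j+a_j\Z$. Varying $\theta$ then preserves the periods.

For $\theta<\theta_j$ these two positions are $\theta_j$ and $\theta_j+a_j$. For $\theta>\theta_j$ they are $\theta_j+a_j$ and $\theta_j+2a_j$. As $\theta$ passes $\theta_j$, one ray jumps
over the other branch point. So the labyrinth of rays changes by a half-twist, and its vector changes from $a$ to $\sigma_ja$. On either side of $\theta_j$, lower the
grafting point to the band. We get two teeth with a common foot, which is a limit of combs with the vector $a$ or $\sigma_ja$, respectively. ~\bl

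\medskip
Let $\sigma_{i,j}$ be the half-twist about the arc that joins $e_i$ to $e_j$ in the complement of the labyrinth. Then $\sigma_{j,j+1}=\sigma_j$ and
\begin{equation}\label{chord}
\sigma_{j,j+2}=\sigma_j^{-1}\sigma_{j+1}\sigma_j=\sigma_{j+1}\sigma_j\sigma_{j+1}^{-1}.
\end{equation}
The choice of the conjugate can be checked by (\ref{braid}): this braid fixes the levels exactly when $h_j=h_{j+2}$.

\begin{lmm}\label{Twist}
Let $a$ be positive and $1\le c-l<c+l\le m$. If $a_{c-i}=a_{c+i-1}$ for $i=1,\dots,l$, then $\sigma_{c-l,c+l}\in G(a)$.
\end{lmm}
{\bf Proof.} Take a comb all of whose teeth have the same small length $\delta$, and lengthen the $c$-th tooth by sewing. By the symmetry of $a$, its foot reaches the feet
of the teeth $c-i$ and $c+i$ at the same moment. We continue to sew, and these two teeth become opposite arms of the long one. Stop when the foot has passed the pair
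$c\pm l$ by a distance much larger than $\delta$. The rays from the branch points represent the same labyrinth throughout.

Near the last pair of arms we have $(\eta-ih_{c-l})^2=\zeta^2-\delta^2$ in a disc of radius much larger than $\delta$. The arms form the segment $[-\delta,\delta]$. Replace $\delta^2$
by $\delta^2e^{i\phi}$, $0\le\phi\le2\pi$, and keep the rest of the surface. The periods do not change, and we return to the same curve after a half-twist about this segment.
The segment does not cross the labyrinth, so the half-twist is $\sigma_{c-l,c+l}^{\pm1}$. ~\bl

\subsection{A free abelian group of braids}
Put $r=\lfloor(m-1)/2\rfloor\ge2$. For $\varepsilon>0$ define the vector $a$ by
\begin{equation}\label{example}
a_r=a_{r+1}=\varepsilon,\qquad a_{r-1}=a_{r+2}=1,\qquad a_{2r+1}=5,\qquad a_j=2\ \mbox{ otherwise}.
\end{equation}
For $m=5$ this is $(2,1,\varepsilon,\varepsilon,1,5)$. The number $L=\sum(-1)^ja_j$ equals $-3$ for odd $m$ and $-1$ for even $m$.

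\begin{lmm}\label{Abel}
For small $\varepsilon>0$ the group $G(a)$ contains the $r+1$ braids
$$
\sigma_{r+1-l,\,r+1+l}^{\,2}\quad(l=1,\dots,r)\qquad\mbox{and}\qquad T=(\sigma_r\sigma_{r+1})^6.
$$
\end{lmm}
{\bf Proof.} The first $r$ braids lie in $G(a)$ by Lemma \ref{Twist}. Put $\beta=\sigma_{r-1}^{-1}\sigma_{r+2}$. By (\ref{braida}) the vectors $\sigma_{r+2}a$ and $a'=\beta a$ are
positive, and
$$
(a'_{r-1},a'_r,a'_{r+1},a'_{r+2})=(1,\ 1+\varepsilon,\ 1+\varepsilon,\ 1).
$$
Lemma \ref{Move} gives $G(a')=\beta G(a)\beta^{-1}$. So we must show that $G(a')$ contains $T'=\beta T\beta^{-1}$. By (\ref{chord}),
$$
T'=(\sigma_{r-1,r+1}\,\sigma_{r+1,r+3})^6.
$$

As $\varepsilon\to0$, the vector $a'$ tends to a positive vector $a^0$ with four consecutive entries equal to $1$. By Lemma \ref{Twist} both half-twists in $T'$ lie in $G(a^0)$. Hence
there is a path in the fiber over $a^0$ from a comb $M$ to $T'M$.

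The braid $T$ acts trivially on all levels. Indeed, $\sigma_r$ and $\sigma_{r+1}$ preserve $h_r-h_{r+1}+h_{r+2}$ and act on the differences of these three levels by the standard
unipotent generators of $SL_2(\Z)$, whose product has order six. So $T'$ also acts trivially on the levels.

Since $\Pi$ is a submersion, for small $\varepsilon$ our path can be perturbed into the fiber over $a'$. Since combs form an open set, the new path joins a comb with the vector $a'$ to
the image under $T'$ of such a comb. Thus $T'\in G(a')$. ~\bl

\medskip
The braids of Lemma \ref{Abel} are powers of Dehn twists about $r+1$ disjoint, pairwise non-isotopic curves. The first $r$ curves surround nested arcs. The last one surrounds
$e_r,e_{r+1},e_{r+2}$ together with the innermost arc. So these braids generate a group $\mathfrak A\cong\Z^{r+1}$ of pure braids. We fix a small rational $\varepsilon$.

\subsection{Passage to a complex fiber}
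Now let $k\ge1$ be arbitrary and $g=m+k-1$. Keep the levels $h_1,\dots,h_m$ given by (\ref{example}), and let the level change by $L/k<0$ along each band. After the end is
normalized to width $\pi$, all periods lie in $2\pi i\mathbb Q$.

The rule of Sect.~4.2 puts one fold in the first band and none in the other bands. It puts a fold in the last gap exactly when $m$ is even. So $s=1$ for odd $m$ and $s=2$ for even
$m$, and the number $r$ in (\ref{count}) is $\lfloor(m-1)/2\rfloor$. The vertical part of the reduced boundary is a single segment descending from $0$ to $iL$. In particular, $Y$ does not
depend on $k$. By Lemmas \ref{Red} and \ref{Abel}, the group $\mathfrak A$ preserves a component $Y_0$ of $Y$. This component is homotopy equivalent to a component $F_0$ of our fiber in
${\cal L}_g^k$.

Close up the boundary of each surface of $Y_0$ as follows.
\begin{itemize}
\item If $m$ is even, both corners have the angle $3\pi/2$. Glue in the half-strip $\{W\ge0,\ L\le H\le0\}$.
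\item If $m$ is odd, the corners have the angles $3\pi/2$ and $\pi/2$. Glue the boundary to itself by $\eta\mapsto iL-\eta$. The corners merge into a regular point, and the midpoint of the
segment becomes a new branch point. Add the seam to the labyrinth.
\end{itemize}
In both cases we obtain a marked plane with $2r+2$ branch points, whose periods are constant on $Y_0$. This gives an $\mathfrak A$-equivariant continuous map
$$
\Phi:Y_0\to{\cal F},
$$
where ${\cal F}$ is a component of a complex fiber in ${\cal T}_r$.

The $r+1$ twist curves remain essential and pairwise non-isotopic in the sphere with $2r+3$ punctures. So $\mathfrak A$ embeds in its pure mapping class group, and ${\cal T}_r/\mathfrak A$
covers the affine variety ${\cal M}_{0,2r+3}$. A covering of a Stein manifold is Stein \cite{Stein}. Hence the closed submanifold $X={\cal F}/\mathfrak A$ of ${\cal T}_r/\mathfrak A$ is Stein, of
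complex dimension $r$. By the Andreotti--Frankel theorem \cite{AF,Mil}, $X$ has the homotopy type of a CW complex of dimension at most $r$.

\subsection{End of the proof}
Put $n=r+1$, and let ${\cal P}$ be the space of complex polynomial functions on $\mathfrak A=\Z^n$, on which $\mathfrak A$ acts by translations. For every finite-dimensional complex
$\mathfrak A$-module $E$ we have
\begin{equation}\label{vanish}
H_p(\mathfrak A;E\otimes{\cal P})=0\quad\mbox{for }p\ne n,\qquad\mbox{and}\qquad H_n(\mathfrak A;{\cal P})=\C.
\end{equation}
Indeed, $E$ has a filtration with one-dimensional quotients, and the K\"unneth formula reduces the claim for these to $n=1$. There it says that the operator $f(t)\mapsto\chi f(t+1)-f(t)$ on
$\C[t]$ is onto for every $\chi\ne0$, and that its kernel is $\C$ for $\chi=1$.

Suppose that $H_*(Y_0;\C)$ is finite-dimensional. By (\ref{vanish}), the spectral sequence of the covering $Y_0\to Y_0/\mathfrak A$,
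$$
H_p(\mathfrak A;H_q(Y_0;\C)\otimes{\cal P})\ \Rightarrow\ H_{p+q}(Y_0/\mathfrak A;{\cal P}),
$$
is concentrated in the column $p=n$. So the edge homomorphism
$$
H_n(Y_0/\mathfrak A;{\cal P})\to H_n(\mathfrak A;{\cal P})=\C
$$
is onto. But $\Phi$ is equivariant, so this homomorphism factors through $H_n(X;{\cal P})$, which is zero because $n>r$. This contradiction shows that $Y_0$, and hence $F_0$, has
infinite-dimensional homology. Theorem \ref{Main} is proved. ~\bl

\begin{rmk}
The last argument also applies to ${\cal F}$ in place of $Y_0$. So in every genus $r\ge2$ some complex fiber has a component with infinite-dimensional homology, in contrast to Lemma \ref{Disc}.
\end{rmk}

\section{Conclusion}
The validity of Bogatyrev's conjecture depends only on the number $m=g-k+1$ of strands in the braid group. For $m\le4$ the components of the fibers are cells. For $m\ge5$ two additional branch
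points make it possible to turn a group of three around without changing the periods, and some components have infinite topological type. Our counterexamples use special values of the periods.
We have not determined whether the conjecture fails for generic periods, nor whether the components are always aspherical.

\end{document}
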